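# Leptoquark Pair Production in $ep$ Scattering beyond the Born Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract:** The complete $O(\alpha\alpha_s^2)$ correction to the direct photoproduction of scalar leptoquark pairs is calculated, with the one-loop amplitude in closed form at all energies and angles. All threshold-singular terms at $O(\alpha\alpha_s^3)$ and the leading high-energy logarithms to all orders are also derived. The size of the corrections is evaluated in both limits.

## 1 Introduction

Leptoquarks are colour-triplet bosons which couple to a lepton and a quark. The states compatible with baryon and lepton number conservation were classified in ref. [1]. Their fermionic couplings are free parameters, whereas the gauge couplings of a scalar leptoquark follow from its charges. Pair production therefore tests the mass directly.

For $ep$ scattering the direct photon contribution was calculated in ref. [2] and the resolved one in ref. [3]. Blümlein, Boos and Kryukov [4] combined them to estimate the reach of HERA. All these results are in the Born approximation.

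The resolved subprocesses are now known at next-to-leading order (NLO) and with threshold resummation [5]. The abelian part of the correction to the direct process occurs in $\gamma\gamma$ fusion and in Compton scattering on scalars [6]. The work closest to ours is ref. [7], which quotes LHC mass limits including the $\gamma g$ channel at NLO. These limits come from an automated numerical program, and no partonic NLO formulae are given. For heavy quarks the corresponding calculation was done in refs. [8].

Below we derive the full NLO correction to the direct $ep$ cross section, eqs. (6), (12) and (13). Together with ref. [5], it completes the scalar cross section of ref. [4] at this order. We then go beyond NLO, both at threshold, eq. (25), and at high energy, eq. (23). To our knowledge neither the closed NLO expressions nor these higher-order terms have been published. Vector leptoquarks are not treated, since their loop corrections depend on the ultraviolet completion.

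## 2 The Pair Production Cross Sections

In the Weizsäcker–Williams approximation the direct contribution reads

$$
\sigma^{ep,dir}=\int dy\,\phi_{\gamma/e}(y)\int dx\Big[G_p(x,\mu_2)(\hat\sigma_0+\hat\sigma_g)+\sum_{q,\bar q}q_p(x,\mu_2)\hat\sigma_q\Big],\qquad s=Sxy>4M^2 .\tag{1}
$$

Here $M$ is the pole mass, and $\mu_1$ and $\mu_2$ are the $\overline{\rm MS}$ factorization scales of the photon and the proton. The coupling $\alpha_s(\mu_R)$ runs with $n_f$ light flavours, $\beta_0=\frac{11}{3}C_A-\frac23n_f$, and $C_A=3$, $C_F=4/3$. Fermionic couplings are neglected. The quartic leptoquark coupling is counted as $O(\alpha_s^2)$, the order at which QCD generates it. We set $M=1$ unless it is shown.

### 2.1 Born term and virtual correction

Let $k_1$ and $k_2$ be the incoming photon and gluon momenta, and $p'$ and $-p$ the outgoing leptoquark and antileptoquark momenta. We define

$$
\begin{gathered}
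\beta=\sqrt{1-4/s},\qquad t=-2p\cdot k_1=\tfrac s2(1-\beta\cos\theta),\qquad u=s-t,\qquad r=\frac{s}{tu},\\
\chi=\frac{1-\beta}{1+\beta},\qquad L=\ln\chi+i\pi,\qquad \omega=\frac{1+\beta^2}{2\beta},\qquad t_\pm=\tfrac s2(1\pm\beta).
\end{gathered}
$$

All external gauge bosons are taken in the laboratory gauge of Compton scattering,

$$
e_i=\varepsilon_i-k_i\,\frac{\varepsilon_i\cdot p}{k_i\cdot p},\qquad e_i\cdot p=0 .\tag{2}
$$

The amplitude then depends on the polarizations through $X=e_1\cdot e_2$ and $Y=(e_1\cdot k_2)(e_2\cdot k_1)$. We also use $E=X-2Y/s$. The initial states with $|J_z|=0$ and $2$ are labelled $\eta=-1$ and $+1$. Inserting transverse cms polarization vectors gives, up to a common phase,

$$
X_-=-r,\qquad X_+=1-r,\qquad E_-=-1,\qquad E_+=0,\qquad Y_\pm=\tfrac s2(1-r).
$$

At Born level only the contact diagram survives. It reproduces the cross section of ref. [2],

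$$
\hat\sigma_0=\frac{\pi\alpha\alpha_sQ_\Phi^2\beta}{2s}\int d\cos\theta\sum_\eta X_\eta^2
=\frac{\pi\alpha\alpha_sQ_\Phi^2}{s}\Big[\beta(2-\beta^2)+\tfrac12(1-\beta^4)\ln\chi\Big].\tag{3}
$$

The one-loop amplitude is derived in the Appendix. In $4-2\epsilon$ dimensions, with the bare coupling $g_0$ and $c_\epsilon=\Gamma(1+\epsilon)(4\pi\mu_R^2)^\epsilon$, it is

$$
{\cal M}_\eta=2eQ_\Phi g_0T^a\Big\{X_\eta+\frac{\alpha_s}{4\pi}c_\epsilon\,(X_\eta P+F_\eta)\Big\},\tag{4}
$$

$$
P=-\frac{C_A}{\epsilon^2}-\frac1\epsilon\Big[(2C_F-C_A)\,\omega L+2C_F-C_A\ln(tu)\Big].\tag{5}
$$

Suppressing the index $\eta$, the finite part is

$$
\begin{aligned}
F&=C_FF_0+\big(C_F-\tfrac12C_A\big)F_1+\tfrac12C_AF_2,\\
F_0&=-4X+2\sum_{w=t,u}\Big[\big(Xw-s(1-r)\big)\,n(w)+(s-2)\frac{\ln w}{w}\Big],\\
F_1&=2\omega\Omega X+HE-(s-2)\sum_{w=t,u}\big[\eta J(w)+Z(w)\big],\\
F_2&=-2X\Big[\ln^2t+\ln^2u+\frac{\pi^2}{3}-\bar\Theta\Big]+2r\Big(1-2r+\frac2s\Big)\bar\Theta\\
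&\quad+2\big[(s-2)X+(1-2r)(2-rs)\big]\tilde J .
\end{aligned}\tag{6}
$$

The functions appearing here are

$$
\begin{gathered}
n(w)=\frac{\ln w}{w-1},\qquad \Theta(w)=\frac{\pi^2}{6}-{\rm Li}_2(1-w),\qquad \bar\Theta=\Theta(t)+\Theta(u),\\
H=1+\frac{L^2}{s},\qquad \Psi(w)=2\Theta(w)+\tfrac12L^2,\\
\Omega=\pi^2-2{\rm Li}_2(1-\chi)-\tfrac12\ln^2\chi+i\pi\ln(s\beta^2),\\
J(w)=-\frac{w\beta\,[2L\ln(w/t_-)+\Psi(t_-)]+(w-2)\Psi(w)}{2(tu-s)},\\
Z(w)=\frac{w-2}{w^2\beta^2}\Big[(w-2)J(w)-\frac2s\Psi(w)\Big],\qquad
\tilde J=\frac{\pi^2+\ln^2(t/u)-2r\bar\Theta}{2s(1-r)} .
\end{gathered}\tag{7}
$$

### 2.2 Real emission

For $\gamma g\to\Phi\bar\Phi g$ let the emitted gluon have momentum $-k_3$ and colour $b$. Put $d_i=2p\cdot k_i$, $d_i'=-2p'\cdot k_i$ and $s_{23}=2k_2\cdot k_3$. The amplitude has the form $eQ_\Phi g^2(T^bT^aA_{23}+T^aT^bA_{32})$.

By (2), a diagram vanishes if the vertex next to $p$ carries a single external boson. The three-gluon vertex enters through the current

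$$
j_{23}=-\big[2(e_3\cdot k_2)e_2-2(e_2\cdot k_3)e_3+(e_2\cdot e_3)(k_3-k_2)\big]/s_{23}.
$$

The four remaining diagrams give

$$
A_{23}=2e_1\cdot j_{23}-\frac{4(e_1\cdot e_2)(e_3\cdot p')}{d_3'}-\frac{2(e_2\cdot e_3+2p\cdot j_{23})(e_1\cdot p')}{d_1'},\tag{8}
$$

and $A_{32}$ follows by $2\leftrightarrow3$.

For $\gamma\,q(l)\to\Phi\bar\Phi\,q(l')$ we write $\hat a=\gamma\cdot a$ and $j^\mu=\bar u(l')\gamma^\mu u(l)$. The photon couples to the leptoquark or to the quark, so that

$$
\begin{aligned}
A_q={}&\frac{Q_\Phi}{(l-l')^2}\Big[2e_1\cdot j-\frac{4(p\cdot j)(e_1\cdot p')}{d_1'}\Big]\\
&-\frac{e_q(p+p')_\mu}{(p'-p)^2}\,\bar u(l')\Big[\frac{\gamma^\mu(\hat l+\hat k_1)\hat e_1}{2l\cdot k_1}-\frac{\hat e_1(\hat l'-\hat k_1)\gamma^\mu}{2l'\cdot k_1}\Big]u(l).
\end{aligned}\tag{9}
$$

The interference of these two terms is odd under $\Phi\leftrightarrow\bar\Phi$. Quarks and antiquarks therefore have the same integrated cross section. The averaged squared amplitudes are

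$$
\begin{aligned}
\overline{|{\cal M}_g|^2}&=\frac{e^2Q_\Phi^2g^4}{8}\sum_{\rm pol}\Big[\big(C_F-\tfrac12C_A\big)|A_{23}+A_{32}|^2+\tfrac12C_A\big(|A_{23}|^2+|A_{32}|^2\big)\Big],\\
\overline{|{\cal M}_q|^2}&=\frac{e^2g^4}{6}\sum_{\rm pol}|A_q|^2 .
\end{aligned}\tag{10}
$$

### 2.3 The cross sections at $O(\alpha\alpha_s^2)$

We subtract the singularities as in refs. [9]. Let $zs$ be the squared mass of the pair. Let $v=\sin^2(\vartheta/2)$, where $\vartheta$ is the cms angle between the emitted and the incoming parton. For $i=g,q$ define the convergent four-dimensional integrals

$$
\begin{aligned}
{\cal R}_i&=\int_0^1\frac{dz}{(1-z)_+}\int_0^1dv\Big[\frac1{v_+}+\frac1{(1-v)_+}\Big]R_i(z,v),\\
R_i&=\theta(zs-4)\,\frac{(1-z)^2v(1-v)}{32\pi^2}\int d\Phi_2(zs)\,\overline{|{\cal M}_i|^2},
\end{aligned}\tag{11}
$$

where $d\Phi_2$ is the phase space of the pair. The corrections in (1) are then

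$$
\begin{aligned}
\hat\sigma_g={}&{\cal R}_g+\frac{\alpha\alpha_s^2Q_\Phi^2\beta}{4s}\int d\cos\theta\sum_\eta X_\eta\Big[{\rm Re}\,F_\eta+X_\eta\Big({\cal S}+\frac{\beta_0}{2}\ln\frac{\mu_R^2}{\mu_2^2}\Big)\Big]\\
&+\frac{\alpha_sC_A}{\pi}\int_0^1dz\,\frac{(1-z+z^2)^2}{z}\Big[\frac{\ln(s/\mu_2^2)}{(1-z)_+}+2\Big(\frac{\ln(1-z)}{1-z}\Big)_+\Big]\hat\sigma_0(zs),
\end{aligned}\tag{12}
$$

$$
\begin{aligned}
\hat\sigma_q={}&{\cal R}_q+\frac{\alpha_sC_F}{2\pi}\int_0^1dz\Big[\frac{1+(1-z)^2}{z}\ln\frac{s(1-z)^2}{\mu_2^2}+z\Big]\hat\sigma_0(zs)\\
&+\frac{3\alpha e_q^2}{2\pi}\int_0^1dz\Big[\big(z^2+(1-z)^2\big)\ln\frac{s(1-z)^2}{\mu_1^2}+2z(1-z)\Big]\hat\sigma_{q\bar q}(zs).
\end{aligned}\tag{13}
$$

Here $\hat\sigma_{q\bar q}(s)=2\pi\alpha_s^2\beta^3/(27s)$ [3], and the Born cross sections vanish below threshold. The soft function is

$$
\begin{aligned}
{\cal S}={}&C_A\Big[\tfrac12\ln^2s-\ln s\ln r-\frac{\pi^2}{3}+\Lambda(t)+\Lambda(u)\Big]-2C_F\Big[\ln s+\frac{\ln\chi}{\beta}\Big]\\
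&-(2C_F-C_A)\,\omega\Big[\ln s\ln\chi+2{\rm Li}_2(1-\chi)+\tfrac12\ln^2\chi\Big],\\
\Lambda(w)={}&\ln^2\frac{w}{\sqrt s}+{\rm Li}_2\Big(1-\frac w{t_-}\Big)+{\rm Li}_2\Big(1-\frac w{t_+}\Big).
\end{aligned}\tag{14}
$$

To derive (12)–(14), note that in $4-2\epsilon$ dimensions $R_i$ is multiplied by $(1-z)^{-1-2\epsilon}[v(1-v)]^{-1-\epsilon}$. We expand this factor in distributions. The term without $\delta$-functions is (11).

The coefficient of $\delta(1-z)$ is fixed by the soft limit of (10). Let $k$ be the soft momentum. Let $j_1,j_2,j_g$ denote $p_i/(p_i\cdot k)$ for the antileptoquark, the leptoquark and the incoming gluon. The squared Born amplitude is multiplied by $g^2W$, with

$$
W=(2C_F-C_A)\,j_1\cdot j_2-C_F(j_1^2+j_2^2)+C_A(j_1+j_2)\cdot j_g .
$$

With $\langle f\rangle=\frac1{2\pi}\int_0^\pi d\theta_1\int_0^\pi d\theta_2\,\sin^{1-2\epsilon}\theta_1\sin^{-2\epsilon}\theta_2\;k_0^2f$, the standard angular integrals [10] are, through $O(\epsilon)$,

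$$
\begin{aligned}
\langle j_1^2\rangle=\langle j_2^2\rangle&=1-\frac\epsilon\beta\ln\chi,\\
\langle j_1\cdot j_2\rangle&=\omega\Big[-\ln\chi+\epsilon\big(2{\rm Li}_2(1-\chi)+\tfrac12\ln^2\chi\big)\Big],\\
\langle j_1\cdot j_g\rangle&=-\frac1{2\epsilon}+\ln\frac{t}{\sqrt s}-\epsilon\Lambda(t).
\end{aligned}
$$

The integral $\langle j_2\cdot j_g\rangle$ follows by $t\to u$. In units of $c_\epsilon\alpha_s/2\pi$ the relative soft correction is therefore

$$
-\frac{s^{-\epsilon}}{\epsilon}\Big(1-\frac{\pi^2\epsilon^2}{3}\Big)\langle W\rangle=-{\rm Re}\,P+{\cal S}+O(\epsilon).\tag{15}
$$

It cancels all poles of (5), at every angle and for each colour factor.

The remaining terms with $\delta(v)$ or $\delta(1-v)$ follow from collinear factorization. In units of $\alpha_s/2\pi$ or $\alpha/2\pi$ they are

$$
-\frac1\epsilon\,\frac{(4\pi\mu_R^2/s)^\epsilon}{\Gamma(1-\epsilon)}\,(1-z)^{-2\epsilon}P_{ij}(z,\epsilon)\,\hat\sigma(zs),
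$$

with the plus prescription at $z=1$. The $O(\epsilon)$ parts of $P_{gg}$, $P_{gq}$ and $P_{q\gamma}$ are $0$, $-\epsilon C_Fz$ and $-6\epsilon e_q^2z(1-z)$. Adding the $\overline{\rm MS}$ counterterms gives the convolutions in (12) and (13). Finally, the pole from the term $\frac12\beta_0\delta(1-z)$ in the gluon counterterm cancels against coupling renormalization and leaves $\frac12\beta_0\ln(\mu_R^2/\mu_2^2)$.

### 2.4 The threshold range

In this subsection all scales equal $M$. For $\beta\to0$ one has $r\to1$ and $t,u\to2$, and only $\eta=-1$ contributes. Expanding (7) gives $\Psi(w)=2(w-2)\ln2-2i\pi\beta+O(\beta^2)$. Hence $J\to\ln2$, ${\rm Re}\,Z\to0$ and $\bar\Theta\to\pi^2/2$, while the coefficient of $\tilde J$ vanishes. It follows that

$$
\begin{aligned}
\frac{{\rm Re}\,F_-}{X_-}&\to\big(C_F-\tfrac12C_A\big)\Big(\frac{\pi^2}{\beta}-7-\frac{\pi^2}{4}\Big)+C_A\Big(\frac{5\pi^2}{12}-2+2\ln2-2\ln^22\Big),\\
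{\cal S}&\to C_A\Big(2-2\ln2+2\ln^22-\frac{\pi^2}{3}\Big).
\end{aligned}\tag{16}
$$

The first bracket provides an external check. Half of it equals the coefficient of $C_F$ in eq. (2.14) of ref. [11] for two-gluon annihilation of a scalar pair at rest. (The two-photon formula (2.18) of that paper has a different constant, although by colour algebra the two coefficients should coincide.) The part of the amplitude which remains for $C_F=C_A/2$ has the same threshold value as for a ${}^1S_0$ octet quark pair, cf. Table 1 of ref. [12].

Since $1-z\le\beta^2$, all radiation is soft, and $\hat\sigma_0(zs)/\hat\sigma_0(s)\to\sqrt{1-(1-z)/\beta^2}$. Against this weight the two plus distributions in (12) integrate to

$$
m_0=\ln(4\beta^2)-2\qquad\text{and}\qquad \tfrac12m_0^2+2-\frac{\pi^2}{6}.
$$

Moreover $k_0^2W\to C_A(1/v-1)$, so that ${\cal R}_g/\hat\sigma_0\to-C_Am_0\,\alpha_s/\pi$. The quark channel is suppressed by powers of $\beta$. Up to terms vanishing with $\beta$ we obtain

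$$
\begin{aligned}
\frac{\hat\sigma_g}{\hat\sigma_0}=\frac{\alpha_s}{\pi}\Big\{&\big(C_F-\tfrac12C_A\big)\Big(\frac{\pi^2}{2\beta}-\frac72-\frac{\pi^2}{8}\Big)\\
&+C_A\Big[\ln^2(8\beta^2)-5\ln(8\beta^2)+10+\ln2-\ln^22-\frac{7\pi^2}{24}\Big]\Big\}.
\end{aligned}\tag{17}
$$

For the next order we use the factorization of soft and Coulomb corrections for $S$-wave pairs [13]. We need it for incoming Casimir factors $0$ and $C_A$ and an octet pair. With $a=\alpha_s/4\pi$, it states that up to terms of $O(a^2)$ which stay finite as $\beta\to0$,

$$
\hat\sigma_{\gamma g}/\hat\sigma_0=(1+ah_1)\,e^{{\cal E}({\cal L})}\,{\cal J}(\beta),\tag{18}
$$

$$
\begin{aligned}
{\cal E}&=aC_A({\cal L}^2-2{\cal L})+a^2C_A\Big[-\tfrac13\beta_0{\cal L}^3+(2K+\beta_0){\cal L}^2+K'{\cal L}\Big],\\
{\cal J}&=1-a\frac{2\pi^2D_8}{\beta}\big[1+a\big(a_1-2\beta_0\ln(2\beta)\big)\big]\\
&\quad+a^2\Big[\frac{4\pi^4D_8^2}{3\beta^2}+16\pi^2D_8\big(C_A-2D_8(1+v_{\rm spin})\big)\ln\beta\Big].
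\end{aligned}\tag{19}
$$

The constants are

$$
\begin{gathered}
D_8=\tfrac12C_A-C_F,\qquad a_1=\tfrac{31}{9}C_A-\tfrac{10}{9}n_f,\qquad K=\Big(\tfrac{67}{18}-\tfrac{\pi^2}{6}\Big)C_A-\tfrac59n_f,\\
K'=\Big(10\zeta_3-\tfrac{296}{27}\Big)C_A+\tfrac{56}{27}n_f-4K-4\beta_0 .
\end{gathered}
$$

The powers of the Laplace-space logarithm ${\cal L}$ are converted to functions of $\beta$ by expanding in $\nu$ the rule

$$
e^{\nu{\cal L}}\beta^{-k}\ \to\ \beta^{-k}\,\big(2\beta^2e^{-\gamma_E}\big)^{2\nu}\,\frac{\Gamma\big(\frac{3-k}{2}\big)}{\Gamma\big(\frac{3-k}{2}+2\nu\big)} .\tag{20}
$$

Two quantities in (18) depend on the process. The first, $v_{\rm spin}$, is defined by the on-shell one-gluon potential $(4\pi\alpha_sD_8/{\bf q}^2)(1+{\bf p}^2+v_{\rm spin}{\bf q}^2)$. For scalars the last factor is $1+({\bf p}+{\bf p}')^2/4=1+{\bf p}^2-{\bf q}^2/4$. There is no annihilation term, since a $J=0$ pair does not couple to a single gluon. The second quantity, $h_1$, follows by matching (18) to (17). Thus

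$$
v_{\rm spin}=-\tfrac14,\qquad h_1=4C_A\Big(\ln2-\ln^22+\frac{5\pi^2}{24}\Big)+D_8\Big(14+\frac{\pi^2}{2}\Big).\tag{21}
$$

This fixes every singular term at $O(\alpha\alpha_s^3)$. The expansion is given in section 3.

### 2.5 The high-energy range

Let $\rho=4/s$. High-energy factorization [14] states that the leading poles $(\alpha_s/N)^k$ of $\int_0^1d\rho\,\rho^{N-1}\hat\sigma_{\gamma g}$ are generated by

$$
h(\gamma_N)\,R(\gamma_N)\,(M^2/\mu_2^2)^{\gamma_N},\qquad h(\gamma)=\gamma\int_0^\infty d{\bf q}^2\,({\bf q}^2)^{\gamma-1}\int\frac{ds}{s}\,\hat\sigma_0(s,{\bf q}^2).\tag{22}
$$

Here $\gamma_N=C_A\alpha_s/(\pi N)+O(\alpha_s^4/N^4)$ is the BFKL anomalous dimension, and $R=1+O(\gamma^3)$ is a known process-independent factor. The cross section $\hat\sigma_0(s,{\bf q}^2)$ refers to a gluon with transverse momentum ${\bf q}$ and eikonal polarization. In the quark channel the terms beyond Born level are multiplied by $C_F/C_A$.

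The off-shell amplitude is the first bracket of (9) with $j\propto l$. Let $\zeta$ be the fraction of the photon momentum carried by the leptoquark. The bracket is then proportional to

$$
\zeta(1-\zeta)\;\boldsymbol\varepsilon_1\cdot\Big[\frac{{\bf p}_\perp+{\bf q}}{({\bf p}_\perp+{\bf q})^2+1}-\frac{{\bf p}_\perp}{{\bf p}_\perp^2+1}\Big].
$$

After a Fourier transformation in ${\bf p}_\perp$, the inner integral in (22) is proportional to ${\bf q}^{-2}\int db\,b\,K_1^2(b)\,[1-J_0(|{\bf q}|b)]$, with Bessel functions $K_1$ and $J_0$. For $0<\gamma<1$,

$$
\begin{aligned}
\int_0^\infty d{\bf q}^2({\bf q}^2)^{\gamma-2}\big[1-J_0(|{\bf q}|b)\big]&=\frac{(b/2)^{2-2\gamma}\,\Gamma(\gamma)}{(1-\gamma)\Gamma(2-\gamma)},\\
\int_0^\infty db\,b^{3-2\gamma}K_1^2(b)&=\frac{2^{1-2\gamma}\,\Gamma(3-\gamma)\Gamma^2(2-\gamma)\Gamma(1-\gamma)}{\Gamma(4-2\gamma)} .
\end{aligned}
$$

The normalization is $h(0)=\int\hat\sigma_0\,ds/s=\pi\alpha\alpha_sQ_\Phi^2/9$, by (3). Therefore

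$$
h(\gamma)=\frac{\pi\alpha\alpha_sQ_\Phi^2}{3M^2}\,\frac{\Gamma(1+\gamma)\,\Gamma(3-\gamma)\,\Gamma^2(1-\gamma)}{\Gamma(4-2\gamma)} .\tag{23}
$$

Through (22) this determines the leading high-energy logarithms at every order. Since $h'(0)/h(0)=13/6$, the NLO terms approach

$$
\hat\sigma_{g,q}\ \to\ \frac{\alpha\alpha_s^2Q_\Phi^2\,C_{A,F}}{9M^2}\Big[\frac{13}{6}+\ln\frac{M^2}{\mu_2^2}\Big],\qquad s\to\infty .\tag{24}
$$

## 3 Numerical Results

We take $n_f=5$ and all scales equal to $M$. Then $h_1=30.382$, $K=3.454$ and $K'=-30.940$, and (18)–(21) give

$$
\begin{aligned}
\frac{\hat\sigma_{\gamma g}}{\hat\sigma_0}=1&+\frac{\alpha_s}{\pi}\Big[-\frac{0.822}{\beta}+12\ln^2\beta-5.047\ln\beta+4.572+o(1)\Big]\\
&+\Big(\frac{\alpha_s}{\pi}\Big)^2\Big[\frac{0.2255}{\beta^2}-\frac{9.870\ln^2\beta-1.247\ln\beta+0.461}{\beta}\\
&\qquad\qquad+72\ln^4\beta-91.23\ln^3\beta+40.36\ln^2\beta+41.22\ln\beta+O(1)\Big].
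\end{aligned}\tag{25}
$$

For $\alpha_s=0.12$ the displayed terms have the following size relative to the Born cross section.

| $\beta$ | $O(\alpha_s)$ | $O(\alpha_s^2)$ |
|---|---|---|
| 0.1 | 2.73 | 3.97 |
| 0.2 | 1.52 | 1.12 |
| 0.3 | 0.97 | 0.39 |

These ratios do not depend on the leptoquark charge. Soft radiation outweighs the Coulomb repulsion in this range, and the corrections are comparable to the Born term or larger. At the smallest velocities the logarithms have to be resummed.

At high energy $\hat\sigma_0$ falls as $\pi\alpha\alpha_sQ_\Phi^2/s$. In contrast, $\hat\sigma_g$ and $\hat\sigma_q$ tend to $13/18$ and $26/81$ in units of $\alpha\alpha_s^2Q_\Phi^2/M^2$, so the correction dominates there as well.

For $|Q_\Phi|=5/3$ and $100\ {\rm pb}^{-1}$, ref. [4] finds 10 events at $M=60$ GeV and 100 events at 45 GeV. With the exponential mass dependence observed there, an overall correction factor $k$ moves the search limit by about $6.5\ {\rm GeV}\times\ln k$. Determining $k$ requires the numerical integration of (1) and (11)–(13) with parton densities, together with the resolved terms. This integration has not been carried out here, and no new mass limit is quoted.

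## Appendix: The One-Loop Amplitude

### A.1 Diagrams

We use the background field Feynman gauge, which yields the usual $S$-matrix [15]. Three classes of diagrams drop out.

1. A three-point vertex next to $p$, at tree or loop level, is a combination of $p^\mu$ and $k_i^\mu$ and is annihilated by $e_i$. This removes all diagrams reducible along the scalar line.
2. The $\gamma gg^*$ vertex vanishes by Furry's theorem. The gluon tadpole and the massless external self-energies are scaleless. Heavy loops on the gluon leg are absorbed in the $n_f$-flavour coupling.
3. The scalar self-energy is proportional to $2(p^2+1)B_0(p^2)-A_0$, in terms of the standard one- and two-point integrals. On shell $B_0=-2B_0'=1/[\epsilon(1-2\epsilon)]$. Its derivative therefore vanishes, and there is no wave function correction.

Only the irreducible four-point diagrams remain. The external gluon attaches to the internal scalar, to an emission vertex of the virtual gluon, or to the virtual gluon itself. The respective colour factors are $C_F-\frac12C_A$, $C_F-\frac14C_A$ and $\frac12C_A$. Hence

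$$
XP+F=-\tfrac12\Big[\big(C_F-\tfrac12C_A\big)I_1+\tfrac12C_AI_2\Big].\tag{A1}
$$

Here $I_1$ is the abelian sum. The sum $I_2$ contains the attachments to the virtual gluon and half of those to the emission vertices.

We write $\int_\ell=\int d^{4-2\epsilon}\ell/[i\pi^{2-\epsilon}\Gamma(1+\epsilon)]$, $l_i=e_i\cdot\ell$, $b_1=e_1\cdot k_2$, $b_2=e_2\cdot k_1$, and

$$
\begin{gathered}
D_0=\ell^2,\qquad D_g=(\ell-k_2)^2,\\
D_1=(\ell+p)^2-1,\qquad D_t=(\ell+p+k_1)^2-1,\qquad D_3=(\ell+p')^2-1 .
\end{gathered}
$$

With ${\cal N}=(2p+\ell)\cdot(2p'+\ell)=4-2s+D_1+D_3-D_0$, the abelian diagrams give

$$
\begin{aligned}
I_1=\int_\ell\Big\{-\frac{2X{\cal N}}{D_0D_1D_3}+4\Big[&\frac{{\cal N}l_1(l_2+b_2)}{D_0D_1D_tD_3}-\frac{(l_1+2b_1)(l_2+b_2)}{D_0D_tD_3}\\
&-\frac{l_1l_2}{D_0D_1D_t}+\frac{X}{D_0D_t}+(k_1,e_1\leftrightarrow k_2,e_2)\Big]\Big\}.
\end{aligned}\tag{A2}
$$

For $I_2$ put $V=2p+\ell$ and $V'=2p'+\ell-k_2$. The background three-gluon vertex is $2G^{\nu\mu}$, with $G^{\nu\mu}=l_2g^{\nu\mu}-k_2^\nu e_2^\mu+e_2^\nu k_2^\mu$. The seven diagrams give

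$$
\begin{aligned}
I_2=\int_\ell\Big\{&-\frac{4l_1\,V'GV}{D_0D_gD_1D_t}-\frac{2l_1(l_2+2b_2)}{D_gD_1D_t}-\frac{2l_1l_2}{D_0D_1D_t}\\
&+\frac{4V'Ge_1}{D_0D_gD_t}+\frac{4e_1GV}{D_0D_gD_1}+\frac{2X}{D_0D_t}+\frac{2X}{D_gD_1}\Big\}.
\end{aligned}\tag{A3}
$$

Using $2k_2\cdot\ell=D_0-D_g$, the numerators become

$$
\begin{aligned}
V'GV&=l_2\big[4-2s+D_1+D_t-\tfrac12(D_0+D_g)\big]-b_2(2u-D_0+D_g),\\
V'Ge_1&=l_1l_2+2b_1(l_2+b_2)-X(t+k_2\cdot\ell),\\
e_1GV&=l_1l_2-b_1l_2+X(k_2\cdot\ell-u).
\end{aligned}
$$

After cancelling denominators, all rank-two triangles disappear except one. The integrals $\int_\ell l_1/(D_0D_1D_t)$ and $\int_\ell l_2/(D_0D_gD_1)$ vanish by (2). Feynman parametrization gives

$$
\begin{gathered}
\int_\ell\frac{l_2+b_2}{D_0D_tD_3}=-b_2n(t),\qquad\int_\ell\frac{l_1}{D_gD_1D_t}=-b_1n(u),\qquad\int_\ell\frac{l_2}{D_0D_gD_t}=b_2n(t),\\
\int_\ell\frac{4l_1(l_2+b_2)}{D_1D_tD_3}=HE+\int_\ell\frac{X}{D_1D_3}.
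\end{gathered}
$$

The scalar integrals are those of heavy quark production [10]:

$$
\begin{aligned}
B(t)&=\int_\ell\frac1{D_0D_t}=\frac1\epsilon+2-t\,n(t),\qquad C_s=\int_\ell\frac1{D_0D_1D_3}=\frac{L/\epsilon-\Omega}{s\beta},\\
C(t)&=\int_\ell\frac1{D_0D_gD_t}=-\frac1t\Big[\frac1{2\epsilon^2}-\frac{\ln t}{\epsilon}+\ln^2t+\frac{\pi^2}{6}-\Theta(t)\Big],\\
\tilde{\cal D}&=\int_\ell\frac1{D_0D_gD_1D_t}=\frac1{tu}\Big[\frac1{\epsilon^2}-\frac{\ln(tu)}{\epsilon}+2\ln t\ln u-\frac{2\pi^2}{3}\Big].
\end{aligned}\tag{A4}
$$

Let $\alpha_i$ be the Feynman parameter of $D_i$. The two boxes have the polynomials

$$
\Delta=(\alpha_1+\alpha_t+\alpha_3)^2-s\alpha_1\alpha_3+t\alpha_0\alpha_t,\qquad
\tilde\Delta=(\alpha_1+\alpha_t)^2+t\alpha_0\alpha_t+u\alpha_g\alpha_1 .
$$

We define the following integrals over the simplex $\sum\alpha_i=1$:

$$
\begin{gathered}
J(t)=\int\frac1\Delta,\qquad U(t)=\int\frac{\alpha_3(\alpha_0+\alpha_1)}{\Delta^2},\\
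\tilde J=\int\frac1{\tilde\Delta},\qquad\tilde U=\int\frac{\alpha_g\alpha_t}{\tilde\Delta^2},\qquad\tilde W=(1+\epsilon)\int\frac{\alpha_g}{\tilde\Delta^{2+\epsilon}} .
\end{gathered}
$$

Only $\tilde W$ is divergent. With $\bar B=B(t)+B(u)-B(0)$, eqs. (A2) and (A3) reduce to

$$
\begin{aligned}
I_1={}&4X\big[\bar B+(s-2)\big(C_s+J(t)+J(u)\big)\big]-2HE\\
&+8Y\big[n(t)+n(u)+(s-2)\big(U(t)+U(u)\big)\big],\\
I_2={}&4X\big[\bar B-tC(t)-uC(u)-(s-2)\tilde J\big]\\
&+8Y\big[n(t)+n(u)+C(t)+u\tilde W-(s-2)\tilde U\big].
\end{aligned}\tag{A5}
$$

### A.2 Box integrals

We integrate by parts in the Feynman parameters, as in ref. [16]. Let $g_i=\partial\Delta/\partial\alpha_i$, and let $\int_i$ denote the integral over the face $\alpha_i=0$. For $f$ homogeneous of degree $m$,

$$
\int\frac{fg_i}{\Delta^2}=\int\frac{\partial_if-(m+1)f}{\Delta}+\int_i\frac f\Delta .\tag{A6}
$$

Divergent integrals are understood in $4-2\epsilon$ dimensions. This changes the finite terms only at $O(\epsilon)$.

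**First box.** Put $c=u/[2(tu-s)]$ and $\kappa=c(t-2)$. On the simplex,

$$
\begin{aligned}
(4-s)\alpha_3&=-\frac2tg_0+\Big(1-\frac2s\Big)g_1+\frac2sg_3,\\
\alpha_0+\alpha_1&=\kappa-cg_0+\frac{ct}{s}g_1+\frac{ct-1}{s}g_3+\frac{1-\kappa}{t}g_t,\\
1&=\frac{g_t}{t}+\frac{t-2}{t(4-s)}\Big(g_1+g_3-\frac stg_0\Big).
\end{aligned}\tag{A7}
$$

The coefficients of the $g_i$ in the second line add up to zero. The face integrals are

$$
\begin{gathered}
\int_0\frac1\Delta=-\frac{L^2}{2s},\qquad\int_1\frac1\Delta=\int_3\frac1\Delta=\frac{\Theta(t)}{t},\qquad\int_t\frac1\Delta=-C_s,\\
\int_0\frac{\alpha_3}{\Delta}=\frac{2+\beta L}{s},\qquad\int_t\frac{\alpha_3}{\Delta}=\frac{L}{s\beta},\\
t\int_1\frac{\alpha_3}{\Delta}=\frac{t-2}{t}\Theta(t)-2\ln t+2,\qquad t\int_1\frac{\alpha_t}{\Delta}=\frac2t\Theta(t)+(t-2)n(t)-2 .
\end{gathered}
$$

The first line of (A7), with $f=1$, gives

$$
t(4-s)\int\frac{\alpha_3}{\Delta^2}=(2-t)J(t)+\frac{L^2}{s}+\Theta(t).
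$$

The second line, with $f=\alpha_3$, then gives

$$
4YU(t)=Z(t)+(2r-1)J(t)-\frac{2\ln t}{t}+\frac{2L}{s\beta}\Big(\frac2t-r\Big).\tag{A8}
$$

The last term cancels in $U(t)+U(u)$, because $r=1/t+1/u$.

The third line of (A7) relates $J$ to ${\cal D}=\int_\ell1/(D_0D_1D_tD_3)$:

$$
2(tu-s)J(t)+(t-2)\Psi(t)=t(4-s)\,(t{\cal D}+C_s).\tag{A9}
$$

In ${\cal D}$ we fix the projective scale by $\alpha_1+\alpha_t+\alpha_3=1$ and integrate over $\alpha_0\in(0,\infty)$. Through $O(\epsilon^0)$, the product $t{\cal D}$ depends on $t$ only through the end point $\alpha_t\to0$, where its integrand behaves as $t^{-2\epsilon}\alpha_t^{-1-2\epsilon}$. Since $\int_0^1dw/[1-(s+i0)w(1-w)]=2L/(s\beta)$, this gives

$$
(4-s)(t{\cal D}+C_s)=-2\beta L\ln t+\varphi(s).
$$

The integral $J(t)$ is finite at $t=t_-$, where $tu=s$ and $(t-2)/t=-\beta$. This condition fixes $\varphi(s)$, and (A9) becomes the expression for $J$ in (7).

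**Second box.** Now let $g_i=\partial\tilde\Delta/\partial\alpha_i$, $\tilde c=1/[2u(1-r)]$ and $\tilde\kappa=\tilde c(1-2r)/r$. Then $g_0=t\alpha_t$ and

$$
\begin{aligned}
u\alpha_g&=g_1-\frac2tg_0-\frac2ug_g,\\
\alpha_g&=\tilde\kappa+\tilde c\Big(g_1-\frac{ug_0+tg_g}{s}\Big)+\frac{\tilde\kappa}{t}(g_1-g_t),\\
1&=\frac{g_t}{t}+\frac{g_1}{u}+(1-2r)\Big(\frac{g_0}{t}+\frac{g_g}{u}\Big).
\end{aligned}
$$

The faces $\alpha_0=0$ and $\alpha_g=0$ are the triangle $\int_1$ of the first box, with arguments $u$ and $t$. On them $\alpha_t$ takes the role of $\alpha_3$ and of $\alpha_t$, respectively. The other faces give $\int_11/\tilde\Delta=-C(t)$, $\int_t1/\tilde\Delta=-C(u)$ and $\int_1\alpha_t/\tilde\Delta=n(t)$. Applying (A6) to the three lines with $f=1,\alpha_t,1$ yields

$$
\begin{aligned}
C(t)+u\tilde W&=-(1-2r)\tilde J-\frac{2\bar\Theta}{tu},\\
s(1-r)\,\tilde U&=\frac{\ln t}{t}+\frac{\ln u}{u}-\frac{\bar\Theta}{tu}-(1-2r)\tilde J,\\
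tu\tilde{\cal D}+tC(t)+uC(u)&=-2s(1-r)\tilde J+(1-2r)\bar\Theta .
\end{aligned}\tag{A10}
$$

The last line and (A4) give $\tilde J$ as stated in (7). The first two lines show that $I_2$ is symmetric under $t\leftrightarrow u$. Charge conjugation requires this symmetry, but it is not manifest in (A3) or (A5), so it checks the non-abelian part at all angles.

Inserting (A4), (A8) and (A10) into (A5) and (A1), and using $2X_\eta+2r-1=\eta$, gives (5) and (6).
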